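\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\tp}[3]{\{#1,#2,#3\}}
\newcommand{\JCstar}{$JC^*$}
\newcommand{\JWstar}{$JW^*$}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title[Universal reversibility without structure theory]
{Universal reversibility of \JCstar-triples without structure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Bunce and Timoney
that the only obstructions to universal reversibility of a
\JCstar-triple are Hilbert space quotients of dimension at least three
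and spin factor quotients of dimension at least five. The Krein--Milman
theorem reduces the problem to factors. All factors are then treated at
once, by counting the entries of an alternating map that lie in three
Peirce spaces. No classification theorem, type decomposition or
comparison of projections is used.
\end{abstract}
\maketitle

\section{Introduction}

A norm closed subspace of $\BH$ that contains
$\tp abc=\frac12(ab^*c+cb^*a)$ together with $a$, $b$ and $c$ is a
\emph{\JCstar-subtriple} of $\BH$, or a $J^*$-algebra in the language of
Harris \cite{Harris74,Harris81}. A Banach space linearly isometric to one
is a \emph{\JCstar-triple}. The triple product has longer analogues. For
odd $n$, call $x_1x_2^*x_3\cdots x_{n-1}^*x_n$ a \emph{word} of length
$n$, and form the \emph{symmetrised word}
\[
\{x_1,\ldots,x_n\}=\tfrac12\bigl(x_1x_2^*x_3\cdots x_{n-1}^*x_n
+x_nx_{n-1}^*\cdots x_3x_2^*x_1\bigr).
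\]
A subtriple is \emph{reversible} if it contains all symmetrised words in
its elements. A \JCstar-triple is \emph{universally reversible} if its
image under each triple homomorphism into any $\BH$ is reversible.

These notions come from Jordan operator algebras, where St{\o}rmer
\cite{Stormer} showed that a $JW$-factor is reversible unless it is a spin
factor (see also \cite{HOS}). Bunce, Feely and Timoney \cite{BFT} carried
them over to triples and determined the universally reversible Cartan
factors. Bunce and Timoney \cite[Theorem 4.7]{BT} then settled the general
case: universal reversibility of $E$ fails exactly when some triple
homomorphism maps $E$ onto a Hilbert space of dimension at least $3$ or
onto a spin factor of dimension at least $5$.

Their proof, the only one known to us, splits $E^{**}$ into types by means
of the classification theorems of Horn \cite{HornI} and of Horn and Neher
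\cite{HornNeher}. The pieces are handled separately, using Jordan
coordinatisation, universal reversibility of von Neumann algebras,
comparison of projections and the centre-valued trace. The return to $E$
passes through a chain of ideals and uses properties of the universal
ternary ring of operators from \cite{BT3}.

We reprove the theorem in full (Theorem~\ref{thm:main}) without these
tools. In \S\ref{sec:factors} we show that a weak*-closed factor which is
not reversible is a Hilbert space or a spin factor of the stated
dimension (Theorem~\ref{thm:factor}). The key step is a count
(Lemma~\ref{lem:two}) that rests on the inequality $3(n-2)>2(n-1)$ for
$n\geq5$ and is indifferent to the type of the factor. In
\S\ref{sec:universal} an extreme functional picks out such a factor in the
bidual of any subtriple that is not reversible
(Proposition~\ref{prop:extreme}). Beyond basic functional analysis we
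assume only the facts listed at the start of \S\ref{sec:prelim}.

Three ideas are borrowed. That symmetrised words alternate modulo shorter
ones is the basis of Cohn's theorem on reversible elements \cite{Cohn}.
The ideal $R$ in the proof of Proposition~\ref{prop:unitary} is a simple
relative of Zel'manov's ideals of `tetrad eaters' \cite{MZ}. Their
analogues for triple systems \cite{DAmour} enter the structure theory that
Moreno Galindo and Rodr\'{\i}guez Palacios \cite{MR} applied to prime
$JB^*$-triples; no result of that theory is needed here. The use of an
extreme annihilating functional is taken from de Branges' proof of the
Stone--Weierstrass theorem \cite{deBranges}.

\section{Preliminaries}
\label{sec:prelim}

The following basic facts may be found in \cite{Harris74,Harris81}; see
also the summary in \cite[\S2]{BFT}. Surjective linear isometries between
\JCstar-triples are triple isomorphisms, and triple homomorphisms between
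them have norm closed range. Operators $x$ and $y$ are \emph{orthogonal},
written $x\perp y$, if $x^*y=xy^*=0$. This is equivalent to $\tp xxy=0$
and implies $\|x+y\|=\max(\|x\|,\|y\|)$ \cite[p.~18]{Harris74}. A
\emph{tripotent} is an element $u$ with $uu^*u=u$. An extreme point of the
closed unit ball of a \JCstar-subtriple is a tripotent orthogonal to no
nonzero element of that subtriple \cite[Theorem 11]{Harris74}.

A \emph{spin system} is a family of pairwise anticommuting self-adjoint
unitaries. A \emph{spin factor} is, up to linear isometry, the closed
linear span of $1$ and a spin system $(s_i)$ with at least two members.
For real coefficients
\begin{equation}\label{eq:spinnorm}
\Bigl\|\lambda1+\sum\lambda_is_i\Bigr\|
=|\lambda|+\Bigl(\sum\lambda_i^2\Bigr)^{1/2},
\end{equation}
so spin factors are reflexive.

In this section and the next, $M$ is a weak*-closed subtriple of a von
Neumann algebra $W$. For $S\subseteq M$ we write $S^\perp$ for the set of
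elements of $M$ orthogonal to all of $S$. An \emph{ideal} of $M$ is a
closed subspace containing every triple product with an entry in it, and
$M$ is a \emph{factor} if $\{0\}$ and $M$ are its only weak*-closed
ideals.

For $a\in M$, the map $\delta_a\colon W\to W$ given by
\[
\delta_a(x)=i\tp aax=\tfrac i2(aa^*x+xa^*a)
\]
leaves $M$ invariant. It obeys the Leibniz rule on words, because the sum
telescopes. Hence
\begin{equation}\label{eq:leibniz}
\delta_a\{x_1,\ldots,x_n\}
=\sum_{j=1}^n\{x_1,\ldots,\delta_a(x_j),\ldots,x_n\}.
\end{equation}
By polarisation, for $a,b\in M$,
\begin{equation}\label{eq:polar}
\tp abx\in\operatorname{span}\{\delta_z(x):z\in M\}.
\end{equation}

A tripotent $u\in M$, with $l=uu^*$ and $r=u^*u$, gives the \emph{Peirce
decomposition}
\[
M=M_2(u)\oplus M_1(u)\oplus M_0(u),\qquad
M_k(u)=\{x\in M:lx+xr=kx\}.
\]
The projections onto $M_2(u)$ and $M_0(u)$ are $x\mapsto lxr$ and
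$x\mapsto(1-l)x(1-r)$, so $M_2(u)\perp M_0(u)$. From \eqref{eq:leibniz}
with $a=u$ we obtain the Peirce rule
\[
\tp{M_i(u)}{M_j(u)}{M_k(u)}\subseteq M_{i-j+k}(u).
\]
The tripotent $u$ is \emph{unitary} if $M=M_2(u)$.

The next two lemmas are of a standard kind (compare
\cite{HornPredual,McCrimmon}). We include their short proofs.

\begin{lemma}\label{lem:ideal}
If $J$ is a weak*-closed subspace of $M$ with $\delta_a(J)\subseteq J$ for
all $a\in M$, then $M=J\oplus J^\perp$, and $J$ and $J^\perp$ are ideals.
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, $\tp MMJ\subseteq J$; in particular $J$ is a
subtriple. Its unit ball is weak*-compact and so has an extreme point $u$,
which is a tripotent with $J\cap M_0(u)=\{0\}$. For $x\in M_k(u)$ we have
$kx=2\tp xuu\in J$. Thus $J=M_2(u)+M_1(u)$. If $x\in M_2(u)\cup M_1(u)$ and
$y\in M_0(u)$, then $\tp yxx\in J\cap M_0(u)$, so that $x\perp y$. Hence
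$M$ is the sum of the orthogonal subtriples $J$ and $M_0(u)$, and the
assertions follow.
\end{proof}

\begin{lemma}\label{lem:faithful}
Let $M$ be a factor and $u\in M$ a nonzero tripotent that is not unitary.
Then no nonzero element of $M_2(u)+M_0(u)$ is orthogonal to $M_1(u)$.
\end{lemma}

\begin{proof}
We have $M_1(u)\neq\{0\}$, since otherwise $M_2(u)$ would be a nontrivial
weak*-closed ideal. Let $N$ be the weak*-closed subtriple $M_2(u)+M_0(u)$
and put $J=N\cap M_1(u)^\perp$. For $a=a_2+a_0\in N$, the map
$\delta_a=\delta_{a_2}+\delta_{a_0}$ preserves each Peirce space of $u$.
Applying it to $\tp mmx=0$, where $x\in J$ and $m\in M_1(u)$, gives
$\tp mm{\delta_a(x)}=0$. So $\delta_a(J)\subseteq J$. By
Lemma~\ref{lem:ideal}, $J$ is an ideal of $N$ and $N=J+J'$ with
$J'\perp J$. Now $M=J+(J'+M_1(u))$ is an orthogonal sum, so $J$ is a proper
weak*-closed ideal of $M$. Therefore $J=\{0\}$.
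\end{proof}

\section{Reversibility for factors}
\label{sec:factors}

Our goal here is to identify the factors that are not reversible
(Theorem~\ref{thm:factor}). We do so by showing that in such a factor any
two nonzero orthogonal tripotents have unitary sum.

Suppose throughout the section that $M$ is not reversible in $W$. Let $n$
be the least length of a symmetrised word in elements of $M$ that does not
lie in $M$. Then $n\geq5$, and
\[
f\colon M^n\to W/M,\qquad f(x_1,\ldots,x_n)=\{x_1,\ldots,x_n\}+M,
\]
is not identically zero. By the \emph{parity} of the entry $x_j$ we mean
that of $j$. The map $f$ is linear in each odd entry and conjugate linear
in each even entry.

If $x_j=x_{j+2}$, then $x_j,x_{j+1},x_{j+2}$ can be replaced in the
symmetrised word by the single entry $x_jx_{j+1}^*x_j\in M$, so $f$
vanishes by minimality of $n$. Thus \emph{$f$ is alternating in its odd
entries and in its even entries}. Since chosen entries can therefore be
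moved next to each other, $f(x_1,\ldots,x_n)=0$ in each of the following
cases.
\begin{enumerate}[(i)]
\item Two entries of opposite parity are orthogonal.
\item There are two entries $a,c$ of one parity and an entry $b$ of the
other with $ab^*c=cb^*a=0$.
\end{enumerate}

\begin{lemma}\label{lem:one}
Let $u\in M$ be a tripotent and suppose that $f(x_1,\ldots,x_n)\neq0$,
where each entry lies in a Peirce space of $u$. If $M_1(u)$ contains an
entry, then it contains at least $n-2$ entries.
\end{lemma}

\begin{proof}
Suppose that three entries lie in $M_2(u)\cup M_0(u)$. Then two of them,
$a$ and $c$, have the same parity and lie in the same space $M_k(u)$,
$k\in\{0,2\}$. This is clear if all three have the same parity; otherwise
(i) puts all three in the same space.

The formulae for the Peirce projections give $ab^*c=cb^*a=0$ for
$b\in M_j(u)$, $j\neq k$. By (ii), all entries of the other parity lie in
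$M_k(u)$. There are at least two of these, so the same argument puts every
entry in $M_k(u)$, and none lies in $M_1(u)$.
\end{proof}

Now let $u$ and $v$ be nonzero orthogonal tripotents in $M$ and let $e$ be
the tripotent $u+v$. The maps $\delta_u$ and $\delta_v$ commute and have
sum $\delta_e$. So $M$ is the direct sum of the \emph{joint Peirce spaces}
\[
M_i(u)\cap M_j(v)\subseteq M_{i+j}(e)\qquad(i+j\leq2).
\]
We name three of them:
\[
A=M_1(u)\cap M_0(v),\quad B=M_0(u)\cap M_1(v),\quad C=M_1(u)\cap M_1(v).
\]
Then
\begin{equation}\label{eq:three}
M_1(u)=A+C,\qquad M_1(v)=B+C,\qquad M_1(e)=A+B.
\end{equation}

\begin{lemma}\label{lem:two}
If $(x_1,\ldots,x_n)$ has entries in at least two of the spaces $A$, $B$,
$C$, then $f(x_1,\ldots,x_n)=0$.
\end{lemma}

\begin{proof}
Call a counterexample \emph{homogeneous} if each of its entries lies in a
joint Peirce space. If the lemma fails, there is a homogeneous
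counterexample, because $f$ is additive in each entry.

Consider any homogeneous counterexample. Each of the three spaces in
\eqref{eq:three} contains an entry, and hence at least $n-2$ entries by
Lemma~\ref{lem:one}. An entry in $A\cup B\cup C$ lies in exactly two of
these spaces, and any other entry lies in none. If $k$ entries lie in
$A\cup B\cup C$, it follows that
\[
2k\geq3(n-2)>2(n-1).
\]
So \emph{every entry lies in $A\cup B\cup C$}. Moreover each of $A$, $B$,
$C$ contains at most two entries, since it has zero intersection with one
of the spaces in \eqref{eq:three}.

Choose two adjacent entries lying in different ones of $A$, $B$, $C$.
Interchanging $u$ and $v$ if necessary, we may suppose that one of them,
$b$, lies in $B\subseteq M_0(u)$ and the other, $a$, lies in
$A\cup C\subseteq M_1(u)$. Put $d=ba^*u+ua^*b\in M$. From $b\perp u$ and
$a=uu^*a+au^*u$ we get
\[
ud^*=uu^*ab^*=ab^*,\qquad d^*u=b^*au^*u=b^*a.
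\]
By these identities and their adjoints, the symmetrised word is unchanged
when the entries $a$ and $b$ are replaced by $u$ and $d$, respectively. We
may then replace $d$ by one of its joint Peirce components, keeping $f$
nonzero. The remaining $n-2\geq3$ entries still occupy at least two of
$A$, $B$, $C$. We have thus produced a homogeneous counterexample with an
entry, $u$, outside $A\cup B\cup C$. This contradicts the previous
paragraph.
\end{proof}

\begin{proposition}\label{prop:unitary}
If $M$ is a factor that is not reversible, then the sum of any two nonzero
orthogonal tripotents of $M$ is unitary.
\end{proposition}

\begin{proof}
By \eqref{eq:leibniz}, for every $z\in M$,
\begin{equation}\label{eq:invariance}
f(x_1,\ldots,x_n)=0\quad\Longrightarrow\quad
\sum_{j=1}^nf(x_1,\ldots,\delta_z(x_j),\ldots,x_n)=0.
\end{equation}
Hence the proper weak*-closed subspace
\[
R=\{x\in M:f(x,x_2,\ldots,x_n)=0\text{ for all }x_2,\ldots,x_n\in M\}
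\]
is invariant under each $\delta_z$. It is an ideal by
Lemma~\ref{lem:ideal}, so $R=\{0\}$.

Let $u$, $v$, $e$, $A$, $B$, $C$ be as above. We claim that
$C\perp M_1(e)$. Let $c\in C$ and $m\in M_1(e)$, and put $w=\tp mcc$.
Since $C\subseteq M_2(e)$, we have $w\in M_1(e)$. Take $x_2,\ldots,x_n$,
each in a Peirce space of $e$. If at most one of them lies in $M_1(e)$,
then $f(w,x_2,\ldots,x_n)=0$ by Lemma~\ref{lem:one}. If two of them lie in
$M_1(e)=A+B$, then Lemma~\ref{lem:two} shows that $f(c,x_2,\ldots,x_n)$ is
zero, and that it stays zero when any one $x_j$ is replaced by an
arbitrary element of $M$. So \eqref{eq:invariance} gives
$f(\delta_z(c),x_2,\ldots,x_n)=0$ for all $z\in M$, and again
$f(w,x_2,\ldots,x_n)=0$, by \eqref{eq:polar}. Thus $w\in R$, so
$\tp ccm=w=0$, proving the claim.

Suppose that $e$ is not unitary. Then $C=\{0\}$ by the claim and
Lemma~\ref{lem:faithful}. Hence $M_1(u)=A$ is orthogonal to the nonzero
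element $v$ of $M_0(u)$, contrary to Lemma~\ref{lem:faithful} applied to
$u$.
\end{proof}

It remains to recognise Hilbert spaces and spin factors, which is done by
familiar computations (compare \cite[Chapter 6]{HOS} for the latter).

\begin{theorem}\label{thm:factor}
Let $M$ be a weak*-closed subtriple of a von Neumann algebra. If $M$ is a
factor and is not reversible, then $M$ is a Hilbert space of dimension at
least $3$ or a spin factor of dimension at least $5$.
\end{theorem}

\begin{proof}
Suppose first that $M$ has no pair of nonzero orthogonal tripotents. Let
$x\in M$ have polar decomposition $w|x|$. Then $wg(|x|)\in M$ for every odd
polynomial $g$ and hence, taking limits, for the indicator function $g$ of
any interval in $(0,\infty)$. Disjoint intervals give orthogonal
tripotents, so $|x|$ has at most one nonzero spectral value. That is,
$xx^*x=\|x\|^2x$.

Given linearly independent $x,y\in M$, choose a linear functional $\rho$
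with $\rho(x)=1$ and $\rho(y)=0$. Then
$\|x+ty\|^2=\rho(\tp{x+ty}{x+ty}{x+ty})$ is a polynomial in $t\in\IR$. By
its behaviour at $0$ and $\infty$ it has the form
$\|x\|^2+\beta t+\|y\|^2t^2$. Taking $t=\pm1$ gives the parallelogram law,
so $M$ is a Hilbert space. Its dimension is at least $3$ because $f$ is
nonzero, and is linear and alternating in $x_1,x_3,x_5$.

Suppose next that $u,v\in M$ are nonzero orthogonal tripotents. By
Proposition~\ref{prop:unitary}, $e=u+v$ is unitary, so $M\subseteq lWr$
where $l=ee^*$ and $r=e^*e$. The map $x\mapsto e^*x$ is an isometric weak*
homeomorphism of $lWr$ onto the von Neumann algebra $rWr$; it preserves
words and sends $e$ to the identity. We may therefore assume that $e=1$.
Then $M$ is closed under adjoints and squares, and $u$ and $v$ are
complementary projections. If $p\leq u$ is a nonzero projection in $M$,
then $p+v$ is unitary and so $p=u$. By spectral theory $M_2(u)=uMu=\IC u$,
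and likewise $vMv=\IC v$.

A self-adjoint $x\in M$ thus has the form $\alpha u+\beta v+c$, where
$\alpha,\beta\in\IR$, $c=y+y^*\in M$ and $y=uxv$. Since $yy^*=uc^2u\in\IC u$
and $y^*y=vc^2v\in\IC v$, we have $c^2=\|y\|^21$. Also $c$ anticommutes
with $u-v$. Consequently the self-adjoint part of $M$ is $\IR1\oplus V$,
where $V$ is the closed subspace given by $\alpha+\beta=0$, and
$s^2=\|s\|^21$ for all $s\in V$. So $V$ is a real Hilbert space with
$st+ts=2\langle s,t\rangle1$. An orthonormal basis $(s_i)$ of $V$ is a spin
system, and $M$ is the closed linear span of $1$ and the $s_i$.

Applying the relations $s_i^2=1$ and $s_is_j=-s_js_i$ ($i\neq j$) to a word
and its reverse simultaneously reduces each symmetrised word in $1$ and
the $s_i$ to
\[
\pm\tfrac12(s_{i_1}\cdots s_{i_k}+s_{i_k}\cdots s_{i_1})
\]
with distinct indices. This lies in $M$ if $k\leq1$ and is zero if $k=2$ or
$3$. As $M$ is not reversible, there must be at least four $s_i$. Hence $M$
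is a spin factor of dimension at least $5$.
\end{proof}

\section{Universal reversibility}
\label{sec:universal}

We now pass from factors to arbitrary \JCstar-triples. Given a
\JCstar-subtriple $E$ of $\BH$, we identify $E^{**}$ with the weak*-closure
of $E$ in the von Neumann algebra $W=\BH^{**}$. This is a subtriple, since
multiplication in $W$ is separately weak*-continuous.

If $J$ is a weak*-closed ideal of $E^{**}$, then $E^{**}=J\oplus J^\perp$
by Lemma~\ref{lem:ideal}. Let $p_J\in W$ be the supremum of the range
projections of the elements of $J$. Left multiplication by $p_J$ fixes $J$
pointwise and annihilates $J^\perp$, so it is a weak*-continuous triple
homomorphism of $E^{**}$ onto $J$.

\begin{proposition}\label{prop:extreme}
If a \JCstar-subtriple $E$ of $\BH$ is not reversible, then some
weak*-closed ideal $M$ of $E^{**}$ is a factor that is not reversible in
$\BH^{**}$.
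\end{proposition}

\begin{proof}
Choose $a_1,\ldots,a_n\in E$ with $s=\{a_1,\ldots,a_n\}\notin E$, and let
$T$ be the norm closed linear span of all words in $E$. The functionals on
$T$ of norm at most $1$ that vanish on $E$ form a weak*-compact convex set.
By the Hahn--Banach and Krein--Milman theorems, it has an extreme point
$\phi$ with $\phi(s)\neq0$. Necessarily $\|\phi\|=1$. We regard $\phi$ as a
weak*-continuous functional on $T^{**}\subseteq W$ vanishing on $E^{**}$.

For a weak*-closed ideal $J$ of $E^{**}$, let $T_J\subseteq T^{**}$ be the
weak*-closed linear span of the words in $J$. Then
$T_J\perp T_{J^\perp}$. A word in $J\cup J^\perp$ that uses both ideals is
zero, so $p_JT^{**}=T_J$ and $(1-p_J)T^{**}=T_{J^\perp}$. Hence
\[
T^{**}=T_J\oplus_\infty T_{J^\perp}.
\]
The weak*-continuous functionals $t\mapsto\phi(p_Jt)$ and
$t\mapsto\phi((1-p_J)t)$ vanish on $E^{**}$, their sum is $\phi$, and their
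norms add up to $1$. If both were nonzero, extremality would make both
multiples of $\phi$, which is impossible. Therefore
\begin{equation}\label{eq:dichotomy}
\phi(T_J)=\{0\}\quad\text{or}\quad\phi(T_{J^\perp})=\{0\}.
\end{equation}

Take a maximal family $(J_\alpha)$, possibly empty, of mutually orthogonal
nonzero weak*-closed ideals with $\phi(T_{J_\alpha})=\{0\}$. Let $J$ be its
weak*-closed linear span and put $M=J^\perp$. By orthogonality and separate
weak*-continuity, the spaces $T_{J_\alpha}$ have weak*-dense span in $T_J$,
so $\phi(T_J)=\{0\}$. It follows that
\[
\phi(\{p_Ma_1,\ldots,p_Ma_n\})=\phi(s)\neq0.
\]
Since $\phi$ vanishes on $M$, this shows that $M$ is not reversible. If $M$
were not a factor, it would be the sum of two orthogonal nonzero
weak*-closed ideals, by Lemma~\ref{lem:ideal}. These would be ideals of
$E^{**}$, and by \eqref{eq:dichotomy} one of them could be added to the
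family $(J_\alpha)$. So $M$ is a factor.
\end{proof}

The converse direction of the theorem rests on known examples (see
\cite{Cohn} and \cite[\S5]{BFT}), which are quickly checked on Fock space.

\begin{lemma}\label{lem:fock}
Let $F$ be a Hilbert space of dimension at least $3$ or a spin factor of
dimension at least $5$. Then there is a triple homomorphism
$\sigma\colon F\to\BH$ such that $\sigma(F)$ omits some symmetrised word of
length $5$ in its elements.
\end{lemma}

\begin{proof}
Let $K$ be a Hilbert space with orthonormal basis $(\xi_i)$, and let $H$ be
its antisymmetric Fock space, with vacuum vector $\Omega$. The creation
operators $c(\xi)\colon\omega\mapsto\xi\wedge\omega$ satisfy $c(\xi)^2=0$
and $c(\xi)c(\eta)^*+c(\eta)^*c(\xi)=\langle\xi,\eta\rangle1$. Write
$c_i=c(\xi_i)$.

If $F$ is a Hilbert space, take $K=F$ and $\sigma=c$. This is a linear
isometry onto a subtriple, as
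$c(\xi)c(\eta)^*c(\xi)=\langle\xi,\eta\rangle c(\xi)$. The operator
\[
2\{c_1,c_2,c_2,c_3,c_3\}=c_1c_2^*c_2c_3^*c_3+c_3c_3^*c_2c_2^*c_1
\]
sends $\Omega$ to $\xi_1$ and $\xi_2$ to $0$. It is not in $\sigma(F)$,
since the only element of $\sigma(F)$ sending $\Omega$ to $\xi_1$ is $c_1$,
and $c_1\xi_2\neq0$.

If $F$ is the spin factor of a spin system $(s_i)_{i\in I}$ with
$|I|\geq4$, take $K=\ell_2(I)$. The operators $t_i=c_i+c_i^*$ form a spin
system, so by \eqref{eq:spinnorm} there is a bounded unital Jordan
$*$-homomorphism $\sigma\colon F\to\BH$ with $\sigma(s_i)=t_i$. It is a
triple homomorphism, and $\sigma(F)\Omega\subseteq\IC\Omega+K$. But
$\{t_1,t_2,t_3,t_4,1\}=t_1t_2t_3t_4$ sends $\Omega$ to
$\xi_1\wedge\xi_2\wedge\xi_3\wedge\xi_4$.
\end{proof}

\begin{theorem}[Bunce and Timoney]\label{thm:main}
For a \JCstar-triple $E$, the following conditions are equivalent.
\begin{enumerate}[(a)]
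\item $E$ is universally reversible.
\item No triple homomorphism maps $E$ onto a Hilbert space of dimension at
least $3$ or onto a spin factor of dimension at least $5$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): If $\pi$ maps $E$ onto such a space $F$ and $\sigma$
is as in Lemma~\ref{lem:fock}, then $\sigma(\pi(E))$ is not reversible.

(b) $\Rightarrow$ (a): Suppose that $\pi\colon E\to\BH$ is a triple
homomorphism whose range $G$, a \JCstar-subtriple, is not reversible. Let
$M$ be the ideal of $G^{**}$ supplied by Proposition~\ref{prop:extreme}. By
Theorem~\ref{thm:factor}, $M$ is a Hilbert space of dimension at least $3$
or a spin factor of dimension at least $5$. In particular it is reflexive,
so its weak* and weak topologies coincide. The triple homomorphism
$x\mapsto p_M\pi(x)$ from $E$ to $M$ has weak*-dense range. That range is
also norm closed, hence weakly closed, and so equals $M$. Thus (b) fails.
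\end{proof}

Since the words in Lemma~\ref{lem:fock} have length $5$, we also recover
the five-term criterion of \cite[\S4]{BT}.

\begin{corollary}
A \JCstar-triple $E$ is universally reversible if and only if
$\{y_1,\ldots,y_5\}\in\pi(E)$ for every triple homomorphism
$\pi\colon E\to\BH$ and all $y_1,\ldots,y_5\in\pi(E)$.
\end{corollary}

\end{document}
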